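\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\def\ZZ{\mathbb Z}
\def\MS{\mathcal S}
\def\MC{\mathcal C}
\def\MH{\mathcal H}
\def\MB{\mathcal B}
\def\MP{\mathcal P}
\def\MY{\mathcal Y}
\def\MZ{\mathcal Z}
\def\ab{\mathbf a}
\def\cb{\mathbf c}
\def\mb{\mathbf m}

\begin{document}
\title{The linear strand of ideals generated by minors of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be generated by any set of $r$-minors of a matrix of indeterminates. If the characteristic is not $2$ or $3$, we show that the linear strand of $J$ is an explicit complex of harmonic simplicial chains. For maximal minors this is the generalized Eagon-Northcott complex. Both restrictions on the characteristic are necessary. For the ideal $I_r$ of all $r$-minors we determine the linear strand over every field. Its Betti numbers agree with those in characteristic $0$, except in characteristic $3$, where those of $I_{r+3}$ have to be added. We also obtain Betti number formulas for determinantal ideals of pairs of clutters.
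\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an $(m\times n)$-matrix of indeterminates over a field $K$, and let $J$ be generated by some of its $r$-minors. For $r=m$ one obtains the determinantal facet ideals of \cite{EHHM}, which include the binomial edge ideals of \cite{HHHKR} and \cite{O}. Herzog, Kiani and Saeedi Madani \cite{HKS} proved that in this case the linear strand of $J$ is the part of the Eagon-Northcott complex which is supported on a clique complex. Later, linear strands were computed for initial ideals of such ideals \cite{AV2} and for powers of some binomial edge ideals \cite{DFOS}. These results all concern maximal minors.

Sets of smaller minors occur as generalized binomial edge ideals \cite{Ra}, as binomial edge ideals of pairs of graphs \cite{EHHQ}, and as the $r$-determinantal facet ideals of Almousa and VandeBogert \cite{AV1}. We know of no general description of their linear strands. Here even the ideal $I_r$ of all $r$-minors causes difficulties. Its resolution is known in characteristic $0$ by Lascoux \cite{La}, and in every characteristic for submaximal minors \cite{ABW}; see \cite{SVW} for recent work on the Tor algebra. Kurano \cite{Ku} showed that the first syzygies are linear over every field. But Hashimoto \cite{Ha} found that for $2\leq r\leq \min(m,n)-3$ the third Betti number of $K[X]/I_r$ jumps in characteristic $3$, see also \cite{RW}. To our knowledge, the linear strand of $I_r$ in positive characteristic has not been determined in general.

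In this paper we extend the theorem of \cite{HKS} to minors of any size $r\geq 2$. To an arbitrary set $\MS$ of $r$-minors we attach a linear complex $\MC(\MS)$, which for $r=m$ is the complex of \cite{HKS}. Theorem~\ref{main} says that $\MC(\MS)$ is the linear strand of the ideal generated by $\MS$, provided that $\chara K\neq 2,3$.

One would like to remove this hypothesis. We show that this is impossible in both characteristics, and we describe the linear syzygies in these cases by other means. Set $\chi=1$ if $\chara K=3$, and $\chi=0$ otherwise. In Theorem~\ref{generic} we prove over every field that
\[
\beta_{i,\ab}(I_r)=\binom{s-2}{2r+i-2}+\chi\binom{s-2}{2r+i+1}
\]
for each multidegree $\ab$ of degree $i+r$ which involves $s$ rows and columns altogether. Thus $3$ is the only exceptional characteristic for the Betti numbers of the linear strand of $I_r$. The proof provides explicit generators for the linear syzygies. From these one obtains the linear strand for every $\MS$ over every field, see Corollary~\ref{all}.

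The theorem rests on Section~\ref{matchings}, where we study a vector space spanned by matchings. Removing two vertices at a time, as we do there, goes back to Bouc \cite{Bo}. Products of differences in an exterior algebra are also used by Kim and Rhoades \cite{KR}, and our argument in characteristic $2$ reflects the relation between hook and two-row Specht modules, see \cite{Pe}. The definition of $\MC(\MS)$ is in the spirit of the Lie superalgebra approach to Lascoux's resolution, see \cite{AW}.

In Section~\ref{clutters} the row sets and the column sets of the minors are prescribed by two clutters. This covers the three classes of ideals mentioned above. For $\chara K\neq 2$ we express the linear Betti numbers in terms of the two clique complexes. We do not obtain such a formula in characteristic $2$.

\section{The linear strand of an ideal of minors}\label{strand}

Let $X=(x_{pq})$ and $S=K[X]$. Let $\Omega$ be the disjoint union of the set of rows and the set of columns of $X$. We fix $r\geq 2$; for $r=1$ the resolution is a Koszul complex. A subset $\tau\subset\Omega$ consisting of $r$ rows and $r$ columns is called a {\em square}, and $\mb_\tau$ denotes the corresponding minor. For a set $\MS$ of squares we put $J_\MS=(\mb_\tau:\tau\in\MS)$. Binomial coefficients $\binom ab$ are zero unless $0\leq b\leq a$.

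We grade $S$ by $\deg x_{pq}=\epsilon_p+\epsilon_q\in\ZZ^\Omega$. A vector $\ab\in\ZZ_{\geq0}^\Omega$ has {\em type} $(N,N')$ if its entries sum to $N$ over the rows and to $N'$ over the columns. Multidegrees of degree $N$ have type $(N,N)$.

Let $J=J_\MS$. We denote by $T_i(J)$ the space of alternating functions $t$ of $i$ positions $\nu=(p,q)$, with values in $J_r$, such that
\begin{equation}\label{cycle}
\sum_\nu x_\nu\, t(\nu,\nu_2,\ldots,\nu_i)=0\quad\text{for all }\nu_2,\ldots,\nu_i.
\end{equation}
These are the Koszul cycles of $J$ of homological degree $i$ and degree $i+r$. There are no boundaries in this degree, so $T_i(J)=\Tor_i(K,J)_{i+r}$. The linear strand of $J$ is the complex $S\otimes T_\bullet(J)$ with differential $t\mapsto\sum_\nu x_\nu\otimes t(\nu,\,\cdot\,)$, see \cite[Section~7B]{Ei}. Since the minors are linearly independent,
\begin{equation}\label{restrict}
T_i(J_\MS)=\{t\in T_i(I_r): \text{no $\mb_\tau$ with $\tau\notin\MS$ occurs in the values of $t$}\}.
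\end{equation}

\section{Additive functions on matchings}\label{matchings}

Let $W$ be a linearly ordered set with $w$ elements. An {\em $i$-matching} is a symbol $M=\ell_{u_1v_1}\cdots\ell_{u_iv_i}$ formed with $2i$ distinct elements of $W$. These elements are {\em covered} by $M$, and the others are {\em free}. Let $A_i(W)$ be the $K$-vector space generated by the $i$-matchings, subject to the following relations: the factors anticommute, $\ell_{uv}=-\ell_{vu}$, and
\begin{equation}\label{three}
(\ell_{uv}+\ell_{vx}+\ell_{xu})M=0
\end{equation}
whenever $u,v,x$ are distinct and free for the $(i-1)$-matching $M$. We set $A_i(W)=0$ for $i<0$.

Let $E\subset K^W$ be the hyperplane of vectors with coordinate sum zero. The assignment $\ell_{uv}\mapsto e_u-e_v$ defines a map $\rho\colon A_i(W)\to\bigwedge^iE$, which is clearly bijective for $i=1$.

Let $Y_i(W)$ be the dual space of $A_i(W)$. The sum of the spaces $Y_i(W)$ is a graded commutative algebra with the product
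\[
(fg)(M)=\sum_{M=\pm M_1M_2}\pm f(M_1)g(M_2),
\]
where the sum runs over the ways of splitting the edges of $M$. Functions which factor through $\rho$ are called {\em forms}. They are the polynomials in the coordinate functions $\xi_u\in Y_1(W)$.

In characteristics $2$ and $3$ we need further functions. Let $\chara K=2$. Two edges $\ell_{uv}$ and $\ell_{u'v'}$ cross if and only if an odd number of the inequalities $u<u'$, $u<v'$, $v<u'$, $v<v'$ hold. This parity respects (\ref{three}) in each edge. Hence the number $\eta_k(M)$ of ways to split a $2k$-matching $M$ into crossing pairs defines an element $\eta_k\in Y_{2k}(W)$.

Let $\chara K=3$. Put $\phi(y_1,y_2,y_3)=j\in K$ if $y_j$ is the smallest of the three arguments, and set
\[
\kappa(\ell_{u_1v_1}\ell_{u_2v_2}\ell_{u_3v_3})=\sum_{y_j\in\{u_j,v_j\}}(-1)^{|\{j\,:\,y_j=v_j\}|}\phi(y_1,y_2,y_3).
\]
A permutation $\sigma$ of the arguments changes $\phi$ into $\sgn(\sigma)\phi$ plus a constant. Constants cancel in the sum, so $\kappa\in Y_3(W)$.

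We let $\MZ=\{1,\eta_1,\eta_2,\ldots\}$ in characteristic $2$, $\MZ=\{1,\kappa\}$ in characteristic $3$, and $\MZ=\{1\}$ otherwise.

The following observation will be used several times. If a set has more than $a$ elements, then any two sequences of $a$ distinct elements of it are connected by steps which replace one entry by an unused element.

\begin{Lemma}\label{filter}
Let $w\geq 2i+2$, and let $B\subset W$ have $k\geq2$ elements. Let $F_a\subset A_i(W)$ be spanned by the matchings which cover at most $a$ elements of $B$. Let $a\in\{k-1,k\}$ and $B'=\{v_1<\cdots<v_a\}\subset B$. Then
\[
\lambda_{B'}\colon A_{i-a}(W\setminus B)\to F_a/F_{a-1},\qquad M\mapsto \ell_{v_1y_1}\cdots\ell_{v_ay_a}M,
\]
is well defined and independent of the choice of the distinct free elements $y_j\notin B$. The images of these maps span $F_a/F_{a-1}$.
\end{Lemma}

\begin{proof}
The matching $M$ has at least $a+1$ free elements outside $B$. By (\ref{three}), replacing $y_j$ by another free element outside $B$ changes the product by an element of $F_{a-1}$. This gives the independence. A relation (\ref{three}) involves only one element more than a matching, so the same $y_j$ can be used for its three terms. Finally, suppose that a matching covers $a$ elements of $B$ and has an edge $\ell_{vv'}$ inside $B$. It has a free element $y\notin B$, and $\ell_{vv'}=\ell_{vy}+\ell_{yv'}$ shows that it belongs to $F_{a-1}$.
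\end{proof}

Two elements play a special role. The first is
\[
c=\ell_{uv}\ell_{xy}+\ell_{vx}\ell_{uy}+\ell_{xu}\ell_{vy}\in A_2(W).
\]
It is alternating in $u,v,x$. It does not depend on $y$, since replacing $y$ by $y'$ changes it by $\pm(\ell_{uv}+\ell_{vx}+\ell_{xu})\ell_{yy'}=0$. One has $\rho(c)=-2\,\partial(e_ue_ve_x)$, where $\partial$ is the simplicial boundary on $\bigwedge K^W$.

For the second we assume $\chara K\neq2$. Given six distinct elements $u_j,u_j'$, $j=1,2,3$, we put
\[
b=\sum_h h(\ell_{u_1u_2'}\ell_{u_2u_3'}\ell_{u_3u_1'})\in A_3(W),
\]
where $h$ runs through the group of order $8$ generated by the transpositions $(u_j\,u_j')$. Since $\rho(b)$ is invariant under this group, it is a multiple of $\prod_j(e_{u_j}+e_{u_j'})$. This product is not killed by $\partial$, and hence $\rho(b)=0$.

If $\chara K=3$, let $A_i'(W)$ be the quotient of $A_i(W)$ by the span of all products $bM$. Otherwise let $A_i'(W)=A_i(W)$. Lemma~\ref{filter} holds for $A'$ as well, because all terms of $b$ cover the same elements.

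\begin{Lemma}\label{odd}
Let $\chara K\neq2$.
\begin{enumerate}
\item[(a)] If $w\geq2i+2$, then $\rho\colon A_i'(W)\to\bigwedge^iE$ is bijective.
\item[(b)] If $\chara K=3$ and $w\geq8$, then $b\in A_3(W)$ does not depend on the choice of the six elements, and $\kappa(b)=-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. The space $\bigwedge^iE$ is spanned by the elements $[v_0,\ldots,v_i]=\partial(e_{v_0}\cdots e_{v_i})$, and
\[
[u,v_1,\ldots,v_i]-[u',v_1,\ldots,v_i]=-(e_u-e_{u'})[v_1,\ldots,v_i].
\]
By the induction hypothesis for $W\setminus\{u,u'\}$, the right side lies in the image of $\rho$. Thus, modulo this image, an entry may be replaced by an unused element, and hence two entries may be exchanged. As $2\neq0$, the map $\rho$ is surjective.

Let $\bar A=A_i'(W)$; for $i=3$ we take $\bar A=A_3(W)$ instead. Let $Z$ be the kernel of $\rho$ on $\bar A$, and let $G$ be the symmetric group of $W$. We claim that $G$ acts trivially on $Z$. Let $z\in Z$ and $B=\{x,x'\}$. By Lemma~\ref{filter}, $z\equiv\lambda_B(z')$ modulo $F_1$. The coefficient of $e_xe_{x'}$ in $\rho(z)$ is $\pm\rho(z')$, so $z'=0$ by induction. Next, $z\equiv\lambda_{\{x\}}(z_1)+\lambda_{\{x'\}}(z_2)$ modulo $F_0$, and the coefficients of $e_x$ and $e_{x'}$ show that $z_1=z_2=0$. Hence $z\in F_0$, and $z$ is fixed by $(x\,x')$. This proves the claim.

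Each matching is negated by a transposition, so $H_0(G,\bar A)=0$. Therefore the connecting map $H_1(G,\bigwedge^iE)\to H_0(G,Z)=Z$ is surjective. Consider the exact sequence
\[
0\to\textstyle\bigwedge^{i+1}E\to\bigwedge^{i+1}K^W\stackrel{\partial}{\to}\bigwedge^iE\to0 .
\]
We have $H_0(G,\bigwedge^{i+1}E)=0$, because $\bigwedge^{i+1}E$ is a quotient of $\bigwedge^{i+2}K^W$. So we obtain a surjection
\begin{equation}\label{surj}
H_1(G,\textstyle\bigwedge^{i+1}K^W)\to Z.
\end{equation}
By Shapiro's lemma and the K\"unneth formula, its source is $H_1(\mathfrak S_{i+1},\sgn)$. Since $2\neq0$, this is a quotient of $H_1(\mathfrak A_{i+1},K)$. The abelianization of the alternating group $\mathfrak A_k$ is $\ZZ/3$ for $k=3,4$, and is trivial otherwise. Hence $Z=0$, unless $\chara K=3$ and $i\in\{2,3\}$, in which case $\dim Z\leq1$.

For $i=2$, the map $e_ue_ve_x\mapsto-c/2$ is a $G$-equivariant lifting of $\partial$ to $\bar A$. So (\ref{surj}) is the zero map, and $Z=0$.

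Let $i=3$ and $\chara K=3$. We compute $\kappa(b)$ for $u_1<u_1'<u_2<\cdots<u_3'$. Fix $h$. The terms of $\kappa$ with $y_1=hu_1$ cancel, since $\phi$ then does not depend on $y_2$. Among the other terms, those with $y_3=hu_1'$ have $\phi=3=0$. The remaining two add up to $1-\phi(hu_2',hu_2,hu_3)$, which is $-1$ for four of the $h$ and $0$ for the others. Thus $\kappa(b)=-1$. It follows that $Z=Kb$, which gives (a) for $i=3$. Since $G$ acts trivially on $Z$, we also get (b).
\end{proof}

\begin{Theorem}\label{span}
Let $K$ be any field and $w\geq2i+2$. Then $Y_i(W)$ is spanned by the products $\zeta g$, where $\zeta\in\MZ$ and $g$ is a form, and
\[
\dim Y_i(W)=\binom{w-1}{i}+\chi\binom{w-1}{i-3}.
\]
\end{Theorem}

\begin{proof}
For $\chara K\neq2,3$ this is Lemma~\ref{odd}(a).

Let $\chara K=3$ and $i\geq3$. An $(i-3)$-matching $M$ has at least $8$ free elements. By Lemma~\ref{odd}(b), $M\mapsto bM$ is a well defined map $A_{i-3}(W)\to A_i(W)$. In a product $bbM$ the matching $M$ has at least $14$ free elements, so the two copies of $b$ can be exchanged by moving one element at a time. As $b$ has odd degree, $bbM=0$. We obtain an exact sequence
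\[
A_{i-3}'(W)\to A_i(W)\to A_i'(W)\to0,
\]
which gives the upper bound for the dimension. For forms $g$ and $g'$ of degrees $i$ and $i-3$ we have
\begin{equation}\label{detect}
(g+\kappa g')(bM)=-g'(M).
\end{equation}
Indeed, expand $(\kappa g')(bM)$ and fix the splitting of $M$. If $\kappa$ receives at most two edges of $b$, then as a function of these edges it is a form, by Lemma~\ref{odd}(a). Such terms vanish because $\rho(b)=0$, and only $\kappa(b)g'(M)$ remains. By (\ref{detect}) and the surjectivity of $\rho$, the map $(g,g')\mapsto g+\kappa g'$ is injective on $\bigwedge^iE^*\oplus\bigwedge^{i-3}E^*$. This settles the case of characteristic $3$.

Let $\chara K=2$. Now $c$ is the sum of the three matchings on four elements. It is symmetric in these elements, and so it does not depend on them. Hence $M\mapsto cM$ is a well defined map $A_{i-2}(W)\to A_i(W)$.

Identify $W$ with $\{1,\ldots,w\}$. Call a matching {\em standard} if no two edges are nested and no free element is smaller than both ends of an edge. A free element $y<u<v$ allows us to rewrite $\ell_{uv}$ by (\ref{three}), which lowers the sum of the covered elements. Modulo multiples of $c$, a nested pair is the sum of the two other matchings on its four elements. This rewriting keeps the sum of the covered elements and lowers $\sum_j(u_j-v_j)^2$. Therefore $A_i(W)$ is spanned by the elements $c^kM$ with $M$ a standard $(i-2k)$-matching. Standard $j$-matchings correspond to standard tableaux of shape $(w-j,j)$. So the number of these elements is
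\[
\sum_{k\geq0}\left(\binom w{i-2k}-\binom w{i-2k-1}\right)=\binom{w-1}i.
\]

For a product $g$ of linear forms we have $(\eta_kg)(cM)=(\eta_{k-1}g)(M)$, where $\eta_{-1}=0$. In fact, the terms in which the two edges of $c$ are paired with each other give the right side, since $\eta_1(c)=1$. The other terms are values at $c$ of products of two linear forms, and these vanish since $\rho(c)=0$.

Now let $z=\sum_{j\geq k}c^jz_j$, where the $z_j$ are formal combinations of standard matchings and $z_k\neq0$. Then $(\eta_kg)(z)=g(z_k)$. A standard matching $M$ is determined by the larger ends of its edges, and their product is the leading term of $\rho(M)$. Hence $g(z_k)\neq0$ for some $g$. This shows both that the elements $c^kM$ form a basis and that the functions $\eta_kg$ span $Y_i(W)$.
\end{proof}

Let $\MB$ be a partition of $W$ into $s$ intervals, called {\em blocks}. We denote by $Y_i^\MB(W)$ the space of all $f\in Y_i(W)$ such that for any two distinct elements $u,v$ of a block
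\begin{enumerate}
\item[(B1)] $f((u\,v)M)=-f(M)$ for all $M$;
\item[(B2)] $f(M)=0$ if $u$ and $v$ are both free for $M$.
\end{enumerate}
In characteristic $\neq2$, (B2) follows from (B1). For a block $B=\{v_1<\cdots<v_k\}$ let $\gamma_B=\prod_{j\geq2}(\xi_{v_j}-\xi_{v_1})$, and put $\gamma=\prod_B\gamma_B$.

For every form $g$, the product $\gamma g$ satisfies (B1) and (B2). This is because $(u\,v)$ negates $\gamma$ and changes $g$ by a multiple of $\xi_u-\xi_v$, which is a factor of $\gamma$. Furthermore,
\begin{equation}\label{stable}
\text{if $f$ satisfies (B1) and (B2), then so does $\zeta f$ for all $\zeta\in\MZ$.}
\end{equation}
Here (B2) is clear, and it suffices to check (B1) for consecutive $u,v$. In a nonzero term $\zeta(M_1)f(M_2)$, the matching $M_1$ covers at most one of $u,v$. So $(u\,v)$ does not change its order pattern, and hence does not change $\zeta(M_1)$.

\begin{Theorem}\label{blocks}
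Let $K$ be any field, $w\geq2i+3$ and $j=i-w+s$. Then $Y_i^\MB(W)$ is spanned by the products $\zeta\gamma g$, where $\zeta\in\MZ$ and $g$ is a form, and
\[
\dim Y_i^\MB(W)=\binom{s-1}{j}+\chi\binom{s-1}{j-3}.
\]
\end{Theorem}

\begin{proof}
We use induction on $s$. If $s=1$ or $i<0$, then $Y_i^\MB(W)=0$ and $j<0$. If all blocks are singletons, we apply Theorem~\ref{span}. Otherwise let $B=\{v_1<\cdots<v_k\}$ be a block with $k\geq2$, and use the notation of Lemma~\ref{filter}.

Each $f\in Y_i^\MB(W)$ vanishes on $F_{k-2}$. So $f\mapsto f\circ\lambda_{B\setminus\{v_1\}}$ is defined, and it maps $Y_i^\MB(W)$ to $Y_{i-k+1}^\MB(W\setminus B)$. For (B2) note that, as $w\geq 2i+3$, the $y_j$ can be chosen to avoid two given free elements. By (B1), the kernel consists of the functions which vanish on $F_{k-1}$. It is embedded into $Y_{i-k}^\MB(W\setminus B)$ by $f\mapsto f\circ\lambda_B$.

Both maps are surjective. Indeed, by induction their targets are spanned by functions $f'=\zeta\gamma' g$, where $\gamma'$ is the product of the $\gamma_{B'}$ with $B'\neq B$. The same expressions define functions on $W$. Then $\gamma_Bf'$, respectively $\xi_{v_1}\gamma_Bf'=\xi_{v_1}\cdots\xi_{v_k}f'$, is a preimage of $f'$, and it is of the required shape. The dimension formula follows from Pascal's rule.
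\end{proof}

\section{The linear strand of determinantal ideals in arbitrary characteristic}\label{determinantal}

Let $W$ be the disjoint union of $W_1$ and $W_2$. A matching is {\em bipartite} if each edge joins $W_1$ and $W_2$. We write its edges as $\ell_{pq}$ with $p\in W_1$ and $q\in W_2$.

\begin{Lemma}\label{bipartite}
Let $|W_1|=i+d_1$ and $|W_2|=i+d_2$ with $d_1,d_2\geq0$.
\begin{enumerate}
\item[(a)] If $d_1+d_2\geq1$, then $A_i(W)$ is spanned by the bipartite matchings.
\item[(b)] Let $d_1,d_2\geq2$, and let $f$ be an alternating function on the bipartite $i$-matchings which satisfies all relations
\begin{equation}\label{rect}
f(\ell_{pq}M)+f(\ell_{p'q'}M)=f(\ell_{pq'}M)+f(\ell_{p'q}M).
\end{equation}
Then $f$ extends uniquely to an element of $Y_i(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An edge is {\em inner} if both ends lie on the same side. A {\em reduction} replaces an inner edge $\ell_{uv}$ by $\ell_{uy}+\ell_{yv}$, where $y$ is a free element of the other side. A matching with $k_1$ inner edges in $W_1$ and $k_2$ in $W_2$ has $d_1+k_2-k_1$ free elements in $W_1$ and $d_2+k_1-k_2$ in $W_2$. So if $d_1+d_2\geq1$, every non-bipartite matching admits a reduction. This proves (a).

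For (b) we define $f$ by means of reductions, using induction on the number of inner edges. We must show that any two reductions of a matching give the same value. If they use different edges and different elements $y$, we say that they commute. In this case they agree, as one sees by performing both.

Suppose that they use the same edge $\ell_{uv}$ and elements $y\neq y'$. If the rest of the matching is bipartite, they agree by (\ref{rect}). Otherwise the rest admits a reduction within $W\setminus\{u,v,y,y'\}$, and this reduction commutes with both.

Suppose that they use different edges and the same $y$, say $y\in W_2$. If $W_2$ has a second free element, we compare them through it by the two previous cases. Otherwise $d_2+k_1-k_2=1$. Then $W_2$ contains an inner edge and $W_1$ contains a free element, and the resulting reduction commutes with both.

It remains to check (\ref{three}). If $u,v,x$ are not all on one side, the relation is a reduction. Let $u,v,x\in W_1$. If $W_2$ has a free element, we reduce the three edges with it, and the terms cancel. Otherwise $d_2+k_1-k_2=0$ for $\ell_{uv}M$. Then $M$ has an inner edge in $W_2$ and a free element in $W_1\setminus\{u,v,x\}$. We reduce this edge in all three terms and apply induction.
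\end{proof}

Now fix $i\geq0$ and a vector $\ab$ of type $(N,N)$, where $N=r+i$. Choose a set $W$ and a map $\pi\colon W\to\Omega$ with $|\pi^{-1}(v)|=a_v$ for all $v$. Let $W_1$ and $W_2$ be the preimages of the rows and of the columns. The nonempty fibres of $\pi$ are the blocks, and we order $W$ so that they are intervals.

Let $t$ be an alternating function of $i$ positions with values in $(I_r)_r$, of multidegree $\ab$. For a bipartite matching $M=\ell_{p_1q_1}\cdots\ell_{p_iq_i}$, complete its entries to enumerations $p_1,\ldots,p_N$ of $W_1$ and $q_1,\ldots,q_N$ of $W_2$. We define $f_t(M)$ to be $\sgn(p)\sgn(q)$ times the coefficient of
\[
\det(x_{\pi p_j,\pi q_k})_{j,k>i}\quad\text{in}\quad t\big((\pi p_1,\pi q_1),\ldots,(\pi p_i,\pi q_i)\big).
\]
Here the coefficient is taken to be $0$ if a row or a column is repeated in the determinant.

The function $f_t$ does not depend on the completion. It is alternating, satisfies (B1) and (B2) on bipartite matchings, and determines $t$. If $\chara K\neq2$, then every alternating function with (B1) arises in this way: by (B1) the same formula defines $t$ unambiguously, and skew-symmetric functions are alternating.

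Differentiate the left side of (\ref{cycle}) with respect to $r+1$ variables. Up to sign, the result is the left side of
\begin{equation}\label{trace}
\sum_{\nu\in P}f_t(\ell_\nu M)=0.
\end{equation}
Here $M$ is a bipartite $(i-1)$-matching which lifts $\nu_2,\ldots,\nu_i$, and $P$ is a bipartite perfect matching of its free elements which lifts the $r+1$ variables. So (\ref{cycle}) implies (\ref{trace}) for all $M$ and $P$. The converse holds if $\chara K\neq2$, because no variable has exponent greater than $2$ in (\ref{cycle}).

Comparing two choices of $P$, we see that (\ref{trace}) implies (\ref{rect}). Thus for $t\in T_i(I_r)_\ab$ the function $f_t$ extends to an element of $Y_i(W)$. The extension satisfies (B1) by uniqueness, and (B2) by Lemma~\ref{bipartite}(a) for $W\setminus\{u,v\}$. We have obtained an injective map
\begin{equation}\label{embed}
T_i(I_r)_\ab\to\MY_i:=\{f\in Y_i^\MB(W): f\text{ satisfies (\ref{trace})}\},
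\end{equation}
which is bijective if $\chara K\neq2$.

\begin{Theorem}\label{generic}
Let $K$ be any field, and let $\ab$ be of type $(r+i,r+i)$ with $s$ nonzero entries. Then
\[
\beta_{i,\ab}(I_r)=\binom{s-2}{2r+i-2}+\chi\binom{s-2}{2r+i+1}.
\]
If no block is a singleton, this number is zero. If $\{x\}$ is a block, then the restriction of $f_t$ gives an isomorphism $T_i(I_r)_\ab\cong Y_i^\MB(W\setminus\{x\})$.
\end{Theorem}

\begin{proof}
If no block is a singleton, then $s\leq N$. Both binomial coefficients vanish, and $Y_i^\MB(W)=0$ by Theorem~\ref{blocks}.

Let $\{x\}$ be a block, say with $x\in W_1$. Since $|W\setminus\{x\}|=2i+2r-1\geq2i+3$, Theorem~\ref{blocks} shows that $Y_i^\MB(W\setminus\{x\})$ has the stated dimension. For $f\in\MY_i$, relation (\ref{trace}) gives
\begin{equation}\label{extend}
f(\ell_{xq}M)=-\sum_{\nu\in P}f(\ell_\nu M),
\end{equation}
where $P$ is a bipartite perfect matching of the free elements of $\ell_{xq}M$. So the restriction map $\MY_i\to Y_i^\MB(W\setminus\{x\})$ is injective.

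Let $\chara K\neq2$ and $f\in Y_i^\MB(W\setminus\{x\})$. We extend $f$ to all bipartite matchings on $W$ by (\ref{extend}), whose right side does not depend on $P$ by (\ref{rect}). The extension is alternating and satisfies (B1). It satisfies (\ref{trace}) by definition if $x$ is free for $M$. If $M=\ell_{xq}M'$, then
\[
\sum_{\nu\in P}f(\ell_\nu\ell_{xq}M')=\sum_{\nu,\nu'\in P,\ \nu\neq\nu'}f(\ell_{\nu'}\ell_\nu M')=0 .
\]
Thus we get an element of $\MY_i$, and it restricts to $f$ by Lemma~\ref{bipartite}(a). This proves the theorem for $\chara K\neq2$.

In characteristic $2$ the two injective maps show that $\beta_{i,\ab}(I_r)\leq\binom{s-2}{2r+i-2}$. On the other hand, $T_i(I_r)_\ab$ is the kernel of an integer matrix. So its dimension is at least the one in characteristic $0$, and equality follows.
\end{proof}

Summing over $\ab$ we obtain the graded Betti numbers.

\begin{Corollary}\label{graded}
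Let $N=r+i$. Over any field, $\beta_{i,i+r}(I_r)$ equals
\[
\sum_{u,v\geq1}\binom mu\binom nv\binom{N-1}{u-1}\binom{N-1}{v-1}\left[\binom{u+v-2}{2r+i-2}+\chi\binom{u+v-2}{2r+i+1}\right].
\]
In particular, in characteristic $3$ it is the sum of the numbers $\beta_{i,i+r}(I_r)$ and $\beta_{i-3,i+r}(I_{r+3})$ of characteristic $0$.
\end{Corollary}

Combining (\ref{restrict}) with Theorems~\ref{blocks} and~\ref{generic}, we get the linear syzygies of every set of minors.

\begin{Corollary}\label{all}
Let $K$ be any field and $\MS$ any set of squares. If no block is a singleton, then $T_i(J_\MS)_\ab=0$. Otherwise let $\{x\}$ be a block, say with $x\in W_1$, and extend the functions $\zeta\gamma g$ of degree $i$ from $W\setminus\{x\}$ to $W$ by {\em(\ref{extend})}. Then $T_i(J_\MS)_\ab$ consists of those linear combinations of them which vanish on each bipartite matching whose free elements are mapped by $\pi$ onto a square not in $\MS$.
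\end{Corollary}

The chessboard complex $\mathsf M_{N,N}$ is the simplicial complex of matchings of the complete bipartite graph $K_{N,N}$.

\begin{Corollary}\label{chess}
Let $N\geq5$. The torsion subgroup of $\tilde H_{N-3}(\mathsf M_{N,N};\ZZ)$ is a $3$-group which is minimally generated by $\binom{2N-2}{N-5}$ elements.
\end{Corollary}

\begin{proof}
For $m=n=N$ and $\ab=(1,\ldots,1)$ one has $\beta_{N-2,\ab}(I_2)=\dim\tilde H_{N-2}(\mathsf M_{N,N};K)$, see \cite{RR}. Each face of dimension $N-2$ lies in exactly one facet, so the complex collapses onto a complex of dimension $N-2$. Hence $\tilde H_{N-2}(\mathsf M_{N,N};\ZZ)$ is free. Now apply Theorem~\ref{generic} and the universal coefficient theorem.
\end{proof}

For $N=5,6,7$ these numbers are $1,10,66$, in agreement with the computations in \cite[Table~1.2]{SW}. For square boards, Jonsson's theorem on the existence of $3$-torsion \cite[Theorem~2]{Jo} covers the degrees up to $N-4$.

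\section{The harmonic complex as a linear strand}\label{harmonic}

Let $\MP$ be the tensor product of the exterior algebra on $e_v$ and the divided power algebra on $y_v$, $v\in\Omega$. It has the basis $e_\sigma y^{(\cb)}$ with $\sigma\subset\Omega$ and $\cb\in\ZZ^\Omega_{\geq0}$. In $e_\sigma$ the rows precede the columns. We give $e_v$ and $y_v$ the multidegree $\epsilon_v$, and call $|\sigma|$ the exterior degree.

Let $\iota_v$ be the contraction which removes $e_v$, and put $\iota_\sigma=\prod_{v\in\sigma}\iota_v$. Let $\nabla_v$ be given by $y^{(\cb)}\mapsto y^{(\cb-\epsilon_v)}$. With $p$ denoting rows and $q$ denoting columns, we set
\[
\delta=\sum_{v\in\Omega}e_v\nabla_v,\qquad\partial=\sum_py_p\iota_p-\sum_qy_q\iota_q,\qquad D_{pq}=\iota_p\nabla_q-\iota_q\nabla_p .
\]
The component $\MP_\ab$ is the space of chains of the simplex on $\supp\ab$. On it, $\delta$ is the simplicial coboundary, and $\partial=\sum_pa_p\iota_p-\sum_qa_q\iota_q$ is a weighted boundary. In particular $\partial\delta+\delta\partial=0$ if $\ab$ has type $(N,N)$.

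The $D_{pq}$ anticommute and have square zero. We have $\delta\iota_v+\iota_v\delta=\nabla_v$, $[\partial,\nabla_p]=-\iota_p$ and $[\partial,\nabla_q]=\iota_q$. It follows that $D_{pq}$ anticommutes with $\delta$ and $\partial$, and that
\begin{equation}\label{comm}
[\partial,\nabla_p\nabla_q]=-D_{pq}.
\end{equation}

Let $\MH_i$ be the space of all $z\in\MP$ of exterior degree $2r+i-1$ and type $(r+i,r+i)$ which are {\em harmonic}, that is, $\delta z=\partial z=0$. Then $D_{pq}\MH_i\subset\MH_{i-1}$ for $i\geq1$.

\begin{Lemma}\label{dimension}
One has $\MH_i\subset\partial\delta\MP$ and $\dim(\MH_i)_\ab=\binom{s-2}{2r+i-2}$, where $s=|\supp\ab|$. The elements $\partial e_\tau$, with $\tau$ a square, form a basis of $\MH_0$.
\end{Lemma}

\begin{proof}
We may assume $s\geq2r+i-1$. Then $s>r+i$, so some $a_v$ equals $1$. On $\MP_\ab=\bigwedge K^s$, the map $\delta$ is the multiplication by a vector $\theta\neq0$, and $\partial$ is the contraction with a linear form $\psi\neq0$ such that $\psi(\theta)=0$. Write $\ker\psi=K\theta\oplus L$. Then $\ker\delta\cap\ker\partial=\theta\wedge\bigwedge L$, and this is the image of $\partial\delta$. The assertions follow.
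\end{proof}

For a set $\MS$ of squares, let $\MH_0(\MS)$ be spanned by the $\partial e_\tau$ with $\tau\in\MS$. For $i\geq1$ let
\[
\MH_i(\MS)=\{z\in\MH_i:\ \delta\iota_\tau z=0\text{ for all squares }\tau\notin\MS\}.
\]
Thus we require that the link of $z$ at each missing square is again harmonic. The {\em harmonic complex} of $\MS$ is
\[
\MC(\MS)\colon\ \cdots\to S\otimes\MH_2(\MS)\to S\otimes\MH_1(\MS)\to S\otimes\MH_0(\MS)\to0
\]
with differential $\sum_{p,q}x_{pq}\otimes D_{pq}$.

It is clear that $D_{pq}\MH_i(\MS)\subset\MH_{i-1}(\MS)$ for $i\geq2$. For $z\in\MH_1$ we have $D_{pq}z=-\partial\nabla_p\nabla_qz$ by (\ref{comm}). So the coefficient of $\partial e_\tau$ in $D_{pq}z$ is $\pm\nabla_p\nabla_q\iota_\tau z$. Since $\iota_\tau z$ is a combination of the products $y_py_q$, we get
\begin{equation}\label{first}
\text{$\partial e_\tau$ occurs in no $D_{pq}z$}\iff\iota_\tau z=0\iff\delta\iota_\tau z=0 .
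\end{equation}
Hence $\MC(\MS)$ is a complex.

Suppose that $r=m$. Then $\MH_i$ has the basis $\partial(e_{[m]}e_\sigma y^{(\cb)})$, where $\sigma$ is a set of $m+i$ columns, and $\cb$ is supported on the rows with $|\cb|=i$. Such an element lies in $\MH_i(\MS)$ if and only if all squares in $[m]\cup\sigma$ belong to $\MS$. So, up to signs, $\MC(\MS)$ is the generalized Eagon-Northcott complex of \cite{HKS}.

\begin{Lemma}\label{socle}
Let $\chara K\neq2$. Let $z\in\MP$ have exterior degree $k\geq2$ and type $(N,N')$, where $N\geq k$, $N'\geq1$ and $N+N'\geq k+2$. If $D_{pq}z=0$ for all $p,q$, then $z=0$.
\end{Lemma}

\begin{proof}
We may assume that $z\in\MP_\ab$. Choose $\pi\colon W_1\cup W_2\to\Omega$ as in Section~\ref{determinantal}, now with $|W_1|=N$ and $|W_2|=N'$. For distinct $v_1,\ldots,v_k\in W$ let $z(v_1,\ldots,v_k)$ be the coefficient of $e_{\pi v_1}\cdots e_{\pi v_k}$ in $z$, or $0$ if this product vanishes. This function is alternating and determines $z$. The hypothesis says that its value does not change if an entry is moved to an unused element of the other side.

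Since $N\geq k$, we can move all entries into $W_1$. If $N>k$, an entry can then be moved through $W_2$ to an unused element of $W_1$, so two entries can be exchanged. If $N=k$, then $N'\geq2$, and we exchange two entries by moving both into $W_2$ and back. Hence $z=-z$.
\end{proof}

Define $\mu\colon\MH_0\to(I_r)_r$ by $\mu(\partial e_\tau)=\mb_\tau$. For $z\in\MH_i$ put
\[
\Phi(z)(\nu_1,\ldots,\nu_i)=\mu(D_{\nu_i}\cdots D_{\nu_1}z).
\]

\begin{Lemma}\label{phi}
The map $\Phi$ induces a map of complexes $S\otimes\MH_\bullet\to S\otimes T_\bullet(I_r)$. If $\chara K\neq2$ and $z\in\MH_i$, then the following hold.
\begin{enumerate}
\item[(a)] For $i\geq1$, the minor $\mb_\tau$ does not occur in $\Phi(z)$ if and only if $\delta\iota_\tau z=0$.
\item[(b)] Let $\beta$ be a set of $r$ columns. No minor with column set $\beta$ occurs in $\Phi(z)$ if and only if $\iota_\beta z=0$. The same holds for rows.
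\item[(c)] If $\Phi(z)=0$, then $z=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $\Phi(z)$ is alternating, and $\Phi$ commutes with the differentials by definition. It suffices to verify (\ref{cycle}) for $z\in\MH_1$. By Lemma~\ref{dimension}, $z=\partial u$ with $\delta u=0$. The element $u$ is a combination of terms $e_\alpha e_\beta y_q$ with $r+1$ rows $\alpha$ and $r$ columns $\beta$, and of terms $e_\alpha e_\beta y_p$ with $r$ rows and $r+1$ columns. Let $\det$ be the linear map which sends $e_\alpha e_\beta$, for $|\alpha|=|\beta|$, to the corresponding minor. For both kinds of terms, Laplace expansion gives
\[
\sum_{p,q}x_{pq}\det(D_{pq}u)=(-1)^{r+1}\det(\delta u).
\]
As $\delta u=0$ and $\mu(D_{pq}z)=-\det(D_{pq}u)$, we obtain (\ref{cycle}).

(a) For $i=1$ this is (\ref{first}). Let $i\geq2$. By induction, $\mb_\tau$ does not occur if and only if $D_{pq}\delta\iota_\tau z=0$ for all $p,q$. The element $\delta\iota_\tau z$ has exterior degree $i$ and type $(i,i)$, so Lemma~\ref{socle} applies.

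(b) For $i=0$ this is clear. For $i\geq1$ we argue as in (a), with the element $\iota_\beta z$ of exterior degree $r+i-1$ and type $(r+i,i)$.

(c) Each basis element which occurs in $z$ has exterior degree at least $2r-1$. So it involves at least $r$ rows or at least $r$ columns, and we can apply (b).
\end{proof}

We now come to the extension of \cite[Theorem~4.1]{HKS}.

\begin{Theorem}\label{main}
Let $\MS$ be any set of squares. Suppose that $\chara K\neq2,3$, or that $\chara K=3$ and $\min(m,n)\leq r+2$. Then the linear strand of $J_\MS$ is isomorphic to $\MC(\MS)$.
\end{Theorem}

\begin{proof}
If $\min(m,n)\leq r+2$, then $s\leq2r+i+2$ for all $\ab$ of type $(r+i,r+i)$. So under either hypothesis the second summand in Theorem~\ref{generic} vanishes. By Lemma~\ref{dimension} and Lemma~\ref{phi}(c), the map $\Phi\colon\MH_i\to T_i(I_r)$ is therefore bijective. By (\ref{restrict}) and Lemma~\ref{phi}(a), it maps $\MH_i(\MS)$ onto $T_i(J_\MS)$.
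\end{proof}

The conclusion fails in both exceptional characteristics. If $\chara K=3$ and $m,n\geq r+3$, then $\dim T_3(I_r)>\dim\MH_3$ by Theorem~\ref{generic}. Now let $\chara K=2$ and $m=n=r+2$. Let $z$ be the sum of all basis elements of exterior degree $2r+1$ and multidegree $(1,\ldots,1)$. The coefficients of $\delta z$, $\partial z$ and $\delta\iota_\tau z$ are $2r+2$, $4$ and $2$, respectively, and so they vanish. Thus $\MH_2(\MS)\neq0$ for every $\MS$, even when $J_\MS$ is a principal ideal.

\section{The linear strand of the determinantal ideal of a pair of clutters}\label{clutters}

Let $C_1$ be a collection of $r$-sets of rows and $C_2$ a collection of $r$-sets of columns, that is, two $r$-uniform clutters. Let $J_{C_1,C_2}$ be generated by the minors with row set in $C_1$ and column set in $C_2$. A {\em clique} of $C_j$ is a set all of whose $r$-subsets belong to $C_j$. The cliques form a simplicial complex $\Delta_j$, and we denote by $C_j^+$ the $(r+3)$-uniform clutter of the cliques of cardinality $r+3$.

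Let $\MH_i(C_1,C_2)$ be the space of those $z\in\MH_i$ which involve only faces $\sigma$ of the join $\Delta_1*\Delta_2$. The space $\MH_{i-3}(C_1^+,C_2^+)$ is formed in the same way with $r+3$ in place of $r$, and is zero for $i<3$.

\begin{Theorem}\label{pair}
If $\chara K\neq2,3$, then the linear strand of $J_{C_1,C_2}$ is the complex $S\otimes\MH_\bullet(C_1,C_2)$. If $\chara K=3$, then
\[
\beta_{i,\ab}(J_{C_1,C_2})=\dim\MH_i(C_1,C_2)_\ab+\dim\MH_{i-3}(C_1^+,C_2^+)_\ab
\]
for all $\ab$ of type $(r+i,r+i)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{phi}(b), $\MH_i(C_1,C_2)$ is the preimage of $T_i(J_{C_1,C_2})$ under $\Phi$. This gives the result whenever $\Phi$ is bijective. So let $\chara K=3$ and $i\geq3$. We may assume that there is a block $\{x\}$ with $x\in W_1$. By (\ref{embed}) we identify $T_i(I_r)_\ab$ with $\MY_i$, and $T_{i-3}(I_{r+3})_\ab$ with $\MY_{i-3}$, for the same set $W$. Let $\MY_i^0$ and $\MY_{i-3}^0$ be the subspaces of forms.

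For $f\in Y_j(W)$ with $j\leq i$, let $\Theta f(M)$ be the left side of (\ref{trace}). It does not depend on $P$. It satisfies (\ref{rect}), since the terms which involve two edges of the rectangle cancel by antisymmetry. So $\Theta f\in Y_{j-1}(W)$. On the submatchings of a fixed bipartite perfect matching of $W$, the operator $\Theta$ is the contraction with the sum of all edges. Hence $\Theta$ is an odd derivation with $\Theta^2=0$. It maps forms to forms, and $\Theta\xi_x=1$.

Put $\kappa'=\kappa-\xi_x\Theta\kappa$. Then $\Theta\kappa'=0$, and $\kappa'-\kappa$ is a form by Lemma~\ref{odd}(a). By Theorem~\ref{span} and (\ref{detect}), each $f\in Y_i(W)$ can be written uniquely as $f=g+\kappa'g'$ with forms $g,g'$, and $g'(M)=-f(bM)$. We have $\Theta f=0$ if and only if $\Theta g=\Theta g'=0$. If $f$ satisfies (B1), then so does $g'$. Conversely, if $g'\in\MY_{i-3}^0$, then $\kappa'g'=\kappa g'-\xi_x\Theta(\kappa g')$ satisfies (B1) by (\ref{stable}). Therefore
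\begin{equation}\label{split}
\MY_i=\MY_i^0\oplus\kappa'\MY_{i-3}^0 .
\end{equation}

By Lemma~\ref{dimension}, $\MH_i$ is spanned by reductions of integral harmonic elements. The corresponding functions on matchings have integer values and are forms over $\mathbb Q$, so they vanish on all $bM$. Thus their reductions are forms by Lemma~\ref{odd}(a). This shows that $\Phi$ embeds $(\MH_i)_\ab$ into $\MY_i^0$, and similarly for $r+3$ and $\MY_{i-3}^0$. Comparing (\ref{split}) with Theorem~\ref{generic}, we see that both embeddings are bijective.

Call an $r$-subset $\beta$ of $W_j$ {\em bad} if $\pi(\beta)$ is an $r$-set which does not belong to $C_j$. By Lemma~\ref{bipartite}(a), an element of $\MY_i$ belongs to $T_i(J_{C_1,C_2})$ if and only if it vanishes on all matchings on $W\setminus\beta$, for all bad $\beta$. The same condition describes $T_{i-3}(J_{C_1^+,C_2^+})_\ab$ inside $\MY_{i-3}$. If $f=g+\kappa'g'$ satisfies this condition, then so does $g'$, because $b$ can be placed in $W\setminus\beta$. If $g'$ satisfies it, then so does $\kappa'g'$. Hence $f$ satisfies it if and only if $g$ and $g'$ do, and the formula follows.
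\end{proof}

For an $r$-uniform clutter $C$ and $u\geq r$, let $I(C,u)$ be the squarefree monomial ideal generated by the cliques of cardinality $u$. For $N=r+i$ we set
\[
h_u(C)=\sum_{j\geq0}\binom{N-1}{u+j-1}\beta_{j,j+u}(I(C,u)).
\]

\begin{Corollary}\label{product}
Let $\chara K\neq2$, and suppose that $\chara K$ does not divide $r+i$. Then
\[
\beta_{i,i+r}(J_{C_1,C_2})=\sum_{u+v=2r+i}h_u(C_1)h_v(C_2)+\chi\sum_{u+v=2r+i+3}h_u(C_1)h_v(C_2),
\]
where the sums are taken over $r\leq u,v\leq r+i$.
\end{Corollary}

\begin{proof}
Write $\delta=\delta_1+\delta_2$ according to rows and columns. In type $(N,N)$ we have $\partial\delta_1+\delta_1\partial=N$. Let $z\in\MH_i(C_1,C_2)_\ab$. The element $\delta_1z=-\delta_2z$ is killed by $\delta_1$ and $\delta_2$. It is supported on $\Delta_1*\Delta_2$, because $\delta_1$ keeps the columns of a face and $\delta_2$ keeps its rows. Hence $z\mapsto\delta_1z/N$ is an isomorphism, with inverse $\partial$, onto
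\[
\bigoplus_{u+v=2r+i}Z_u(\Delta_1,V_1)\otimes Z_v(\Delta_2,V_2).
\]
Here $V_1$ and $V_2$ are the rows and the columns in $\supp\ab$, and $Z_u(\Delta,V)$ is the space of cocycles of the simplex on $V$ which are supported on faces of $\Delta$ of cardinality $u$. Only terms with $u,v\leq N$, and hence $u,v\geq r$, can be nonzero.

Let $\Gamma$ be the Stanley-Reisner complex of $I(C_j,u)$. Then
\[
Z_u(\Delta_j,V)=H^{u-1}(2^V,\Gamma_V)\cong\tilde H^{u-2}(\Gamma_V).
\]
By Hochster's formula \cite{Ho}, this space has dimension $\beta_{|V|-u,V}(I(C_j,u))$. There are $\binom{N-1}{|V|-1}$ nonnegative integer vectors with sum $N$ and support $V$, and so we obtain the first sum. The same computation for $C_1^+$ and $C_2^+$ gives the second sum.
\end{proof}

If $C_1$ consists of all $r$-sets of rows, then $h_u(C_1)=\binom{m+N-u}{N}\binom{N-1}{u-1}$. This yields the linear Betti numbers of the $r$-determinantal facet ideals and of the generalized binomial edge ideals. For $r=m$ only the term with $u=m$ and $v=m+i$ remains, and it is the number $\binom{m+i-1}{m-1}f_{m+i-1}(\Delta_2)$ found in \cite{HKS}.

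As an example, let $m=n=4$ and $r=3$, let $C_1$ consist of all $3$-sets of rows, and let $C_2=\{\{1,2,3\},\{2,3,4\}\}$. For $i=1$ we have $h_4(C_1)=1$, $h_3(C_2)=3\cdot2+1=7$ and $h_4(C_2)=0$. So $\beta_{1,4}(J_{C_1,C_2})=7$, which is the value obtained by computer in \cite{AV1}.

\end{document}
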